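\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\rr{\mathbb R}
\def\pa{\partial}
\def\II{\mathrm{II}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\title{\bf Exact controllability of the three-dimensional system of elasticity by planar and by unidirectional forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study a clamped isotropic elastic body in $\rr^3$, controlled near its boundary by a force with fewer components than the displacement. Zuazua proved that planar forces give approximate controllability. We show that they give exact controllability in a generic smooth domain, although not in a ball. We also show that a generic body is exactly controllable by a single scalar force of fixed direction if and only if it contains no segment orthogonal to the boundary at both ends. Both cases occur on non-empty open sets of domains. The difficulty is that some shear waves and some pressure waves are not seen by the control. We describe how such waves are reflected and converted, and we prove by transversality that they can stay unseen only on those segments. The same results hold for exponential stabilization by a damping of rank two or one.
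\end{abstract}

{\bf Keywords}\quad Exact controllability, Lam\'e system, reduced number of controls, semiclassical measures, generic domains.

{\bf MR Subject Classification}\quad 93B05, 93B07, 74B05, 35L53

\section{Introduction}

The exact controllability of elastic bodies was studied by J.-L. Lions by means of multipliers (\cite{Lions}). When the control has as many components as the displacement, the theory is now well developed (see \cite{AK,DR}). In 1996, Zuazua considered volume forces parallel to a fixed plane (\cite{Z1}, see also \cite{Z2}). He proved a uniqueness theorem for solutions with two vanishing components, and deduced the approximate controllability of the three-dimensional system by such forces. This leaves open whether planar forces give \emph{exact} controllability, and whether one component can be enough. To our knowledge, exact controllability with a missing Cartesian component has not been proved in any bounded three-dimensional domain, even when the control acts everywhere.

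Throughout this paper, $\Omega\subset\rr^3$ is a bounded connected open set with $C^\infty$ boundary $\Gamma$ and unit outward normal $\nu$. The control region $\omega$ is the intersection of $\Omega$ with an arbitrary open neighbourhood of $\Gamma$. The Lam\'e constants satisfy $\mu>0$ and $\lambda+\mu>0$. After rescaling time, the Lam\'e operator is
\[
L=-\Delta-\gamma\nabla\dv,\qquad \gamma=(\lambda+\mu)/\mu>0,
\]
and $\kappa=(1+\gamma)^{-1/2}\in(0,1)$ is the ratio of the two wave speeds. We consider the system
\begin{equation}\label{sys}
\begin{cases}
U''+LU=1_\omega DH&\hbox{in}\quad(0,+\infty)\times\Omega,\\
U=0&\hbox{on}\quad(0,+\infty)\times\Gamma,
\end{cases}
\end{equation}
where $D$ is a constant real $3\times M$ matrix of rank $M\ge1$. The force is planar for $M=2$ and unidirectional for $M=1$. System \eqref{sys} is \emph{exactly controllable} if there is a $T>0$ such that all initial data in $(H^1_0(\Omega))^3\times(L^2(\Omega))^3$ can be driven to rest at time $T$ by a control $H\in L^2(0,T;(L^2(\omega))^M)$.

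Let $\mathcal W(k,\alpha)$ be the complex span of the Dirichlet eigenfunctions of $L$ whose eigenvalues $\Lambda$ satisfy $|\sqrt\Lambda-k|<\alpha$. Its elements are called wave packets. Duality (\cite{Lions}), the wave packet criterion of \cite{RTTT} and Haraux's theorem (\cite{Ha}) give the following

\begin{lemma}\label{equiv}
Each of the following properties is equivalent to the exact controllability of \eqref{sys}.

$(1)$ There are $T,C>0$ such that all solutions $\Phi$ of \eqref{sys} with $H=0$ satisfy
\begin{equation}\label{obs}
\|\Phi(0)\|_{L^2}^2+\|\Phi'(0)\|_{H^{-1}}^2\le C\int_0^T\!\!\int_\omega|D^T\Phi|^2dxdt.
\end{equation}

$(2)$ There are $\alpha,\delta>0$ such that $\|D^Tu\|_{L^2(\omega)}\ge\delta\|u\|_{L^2(\Omega)}$ for all $k>0$ and $u\in\mathcal W(k,\alpha)$.

$(3)$ System \eqref{sys} with the feedback $H=-D^TU'$ is exponentially stable in the energy space.
\end{lemma}

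\begin{defn}
A double normal is a segment of positive length contained in $\overline\Omega$, with both ends on $\Gamma$ and orthogonal to $\Gamma$ at both ends.

Given a smooth bounded domain $\Omega_0$, let $\mathcal E$ be the Baire space of smooth embeddings $\Psi:\overline\Omega_0\to\rr^3$ with the $C^\infty$ topology. A property holds for generic $\Omega$ if, for every $\Omega_0$, it holds for $\Omega=\Psi(\Omega_0)$ with $\Psi$ in a residual subset of $\mathcal E$. This subset may depend on $\gamma$ and $D$.
\end{defn}

We will prove that, for generic $\Omega$, system \eqref{sys} is exactly controllable if and only if
\begin{equation}\label{rank}
\rank(D,\theta)=3\quad\hbox{for the direction $\theta$ of every double normal.}
\end{equation}
Generically, \eqref{rank} always holds for $M=2$. For $M=1$, it means that there is no double normal. The complete statement is Theorem \ref{main}.

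The closest works in method are those of Lebeau and Zuazua \cite{LZ}, Burq and Lebeau \cite{BL} and Duyckaerts \cite{Du}. They use the splitting into shear and pressure waves, and the polarization of these waves, to study the partial observations arising in thermoelasticity and magnetoelasticity. In our problem, waves of both types may be unobserved, and they may be converted into each other. We do not need a propagation theorem along gliding rays, since we show that unobserved energy cannot lie on a generic boundary. What remains is a family of broken lines, which we exclude by counting dimensions.

\section{Regularity and boundary values of wave packets}\label{sec2}

In this section, $h\to0$ along a sequence, and
\begin{equation}\label{packet}
u=u_h\in\mathcal W(1/h,\alpha_h),\qquad\alpha_h\to0,\qquad\|u\|_{L^2(\Omega)}=1.
\end{equation}
We extract subsequences freely. Set $\nabla_h=-ih\nabla$. The dot product is bilinear on $\mathbb C^3$. We write $w=O(h^j)$ if every $\nabla_h^\beta w$ is $O(h^j)$ in $L^2(\Omega)$, and similarly for $o(h^j)$. On $\Gamma$, the same notation refers to tangential derivatives. By elliptic regularity,
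\begin{equation}\label{quasi}
u=O(1),\qquad(h^2L-1)u=o(h).
\end{equation}

\begin{lemma}\label{hidden}
The trace $g=(\nu\cdot\nabla_h)u|_\Gamma$ is $O(1)$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_j$ be smooth vector fields tangent to $\Gamma$, and let $\tilde u=h^jX_1\cdots X_ju$. Then $\tilde u=O(1)$, $\tilde u|_\Gamma=0$ and $(h^2L-1)\tilde u=O(h)$. Rellich's identity, with a multiplier field equal to $\nu$ on $\Gamma$ (\cite[Chapter IV]{Lions}), gives
\[
\|h\pa_\nu\tilde u\|^2_{L^2(\Gamma)}\le C\big(\|\tilde u\|^2+\|h\nabla\tilde u\|^2+h^{-2}\|(h^2L-1)\tilde u\|^2\big)\le C'.
\]
The result follows by induction on $j$.
\end{proof}

Define the pressure part and the shear part of $u$ by
\[
p=\nabla_h\cdot u,\qquad v=u-\kappa^{-2}\nabla_hp .
\]
By \eqref{quasi}, we have
\begin{equation}\label{PS}
(-h^2\Delta-\kappa^2)p=o(h),\qquad(-h^2\Delta-1)v=o(h),\qquad\nabla_h\cdot v=o(h).
\end{equation}
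A \emph{scalar wave of wave number $c$} will mean a constant linear combination of the components of $v$ (then $c=1$), or of $p$ and the components of $\nabla_hp$ (then $c=\kappa$).

For scalar waves $w,z$ of wave number $c$, let $m_{w,z}$ be the joint semiclassical measure of their extensions by zero (see \cite{GL}). It is supported in $\overline\Omega\times\{|\xi|=c\}$. The extensions are bounded in the semiclassical space $H_h^{1/4}$, and $\nabla_h(1_\Omega w)-1_\Omega\nabla_hw\to0$ in $H_h^{-1}$. The same is true for all the $\nabla_h^\beta w$. Hence
\[
\int_\Omega q(x,\nabla_h)w\;\overline z\,dx\to\int q\,dm_{w,z}
\]
for every smooth $q(x,\xi)$ which is polynomial in $\xi$. Let $\mathbf m$ be the matrix measure of $v$, let $m_S$ be its trace, and let $m_P=m_{p,p}$. Since the two spheres are disjoint, \eqref{packet} and \eqref{PS} give
\begin{equation}\label{mass}
\int dm_S+\kappa^{-2}\int dm_P=1,\qquad\mathbf m\,\xi=0 .
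\end{equation}

We identify $T^*\Gamma$ with $T\Gamma$ and denote its points by $(x,\xi')$. The rescaled traction $\tau_h=g+\gamma(\nu\cdot g)\nu$ has a non-negative matrix semiclassical measure on $T\Gamma$. Diagonalizing its density, we obtain a positive measure $n$ on $T\Gamma\times\{\tau\in\mathbb C^3:|\tau|=1\}$ such that
\[
\int_\Gamma A\tau_h\,\overline{B\tau_h}\,d\Gamma\to\int a(x,\xi')\tau\;\overline{b(x,\xi')\tau}\,dn .
\]
By Lemma \ref{hidden}, this holds for all rows $A,B$ of tangential semiclassical operators of any order, with principal symbols $a,b$.

As $\Gamma$ is non-characteristic, \eqref{quasi} expresses the trace of each component of $\nabla_h^\beta u$ as $A\tau_h+o(1)$, with $A$ a tangential differential operator. We call $a\tau$ the symbol of this trace. The symbols of the traces of $w$ and $(\nu\cdot\nabla_h)w$ are denoted by $w_0$ and $w_1$.

\begin{lemma}\label{cauchy}
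We have
\begin{equation}\label{symb}
\begin{aligned}
p_0&=\kappa^2\,\nu\cdot\tau,&\quad v_0&=-(\nu\cdot\tau)\xi'-(\xi'\cdot\tau)\nu,\\
p_1&=\kappa^2\,\xi'\cdot\tau,& v_1&=\tau-(\xi'\cdot\tau)\xi'-(1-|\xi'|^2)(\nu\cdot\tau)\nu .
\end{aligned}
\end{equation}
Moreover, every scalar wave of wave number $c$ satisfies
\begin{equation}\label{ell}
w_1=-i\sqrt{|\xi'|^2-c^2}\;w_0\qquad n\hbox{-a.e. on }\{|\xi'|>c\}.
\end{equation}
\end{lemma}
\begin{proof}
On $\Gamma$ we have $p=\nu\cdot g=\kappa^2\nu\cdot\tau_h$, $\nabla_h\times u=\nu\times g$ and $v=-\kappa^{-2}\nabla_hp$. Also, $v=-\nabla_h\times(\nabla_h\times u)+o(h)$. The normal component of a curl involves only tangential derivatives, so $\nu\cdot v_0=-\xi'\cdot\tau$. This gives $p_0$, $p_1$ and $v_0$. By \eqref{PS}, the second normal derivative of $p$ has symbol $(\kappa^2-|\xi'|^2)p_0$. Differentiating the definition of $v$ then gives $v_1$.

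Let $y$ be the distance to $\Gamma$ and $\sigma=\sqrt{|\xi'|^2-c^2}$, in boundary normal coordinates. Take a tangential cut-off $\chi$ with compact support in $\{|\xi'|>c\}$, and extend $\sigma$ from a neighbourhood of this support as a symbol with a positive lower bound. Then $f=\mathrm{Op}_h(\chi)(h\pa_y+\mathrm{Op}_h(\sigma))w$ satisfies $\|(-h\pa_y+\mathrm{Op}_h(\sigma))f\|\le Ch$. Taking the inner product with $f$ and using G\aa rding's inequality, we get
\[
h\|f|_{y=0}\|^2+\|f\|^2\le Ch\|f\| .
\]
Hence $f|_{y=0}\to0$ in $L^2$, which is \eqref{ell}.
\end{proof}

The next identity is of the type used in \cite{GL,Mi}.

\begin{lemma}\label{green}
Let $w,z$ be scalar waves of wave number $c$. Put $r=c^2-|\xi'|^2$, and $s_c=\sqrt r$ for $r\ge0$. For $q\in C^1(\rr^6)$, let
\[
q^\pm=q(x,\xi'\pm s_c\nu),\qquad q_0=\frac{q^++q^-}2,\qquad q_1=\frac{q^+-q^-}{2s_c},
\]
with $q_1=\nu\cdot\pa_\xi q$ for $r=0$. Then
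\begin{equation}\label{G}
\int2\xi\cdot\pa_xq\,dm_{w,z}=\int_{r\ge0}\big[q_0(w_1\overline z_0+w_0\overline z_1)+q_1(w_1\overline z_1+rw_0\overline z_0)\big]dn .
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $q$ is a polynomial. For all real $r$, define $q_0+q_1t$ as the remainder of $q(x,\xi'+t\nu)$ modulo $t^2-r$. The function $f=q(x,\nabla_h)w$ has boundary symbols $f_0=q_0w_0+q_1w_1$ and $f_1=q_0w_1+rq_1w_0$, and
\[
(-h^2\Delta-c^2)f=-ih(2\xi\cdot\pa_xq)(x,\nabla_h)w+o(h).
\]
Apply Green's formula to $f$ and $z$, and divide by $-ih$. In the limit, the left side of \eqref{G} equals $\int(f_1\overline z_0+f_0\overline z_1)dn$. By \eqref{ell}, the integrand vanishes for $r<0$. This proves \eqref{G} for polynomials. Both sides are continuous for the $C^1$ norm on a fixed compact set, so the general case follows by density.
\end{proof}

\section{Generic properties of the domain}\label{sec3}

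From now on, we fix a unit vector $e\in\mathrm{Im}(D)$. A vector is called \emph{vertical} if it is parallel to $e$, and \emph{horizontal} if it is orthogonal to $e$. Let $d$ be a smooth function which equals the signed distance near $\Gamma$, with $\nabla d=\nu$ on $\Gamma$. Its Hessian on $T\Gamma$ is the second fundamental form $\II$. Set
\begin{equation}\label{Z}
Z(\nu,\xi')=(|\xi'|^2-\kappa^2)\,\det(e,\nu,\xi')\,\big[(e\cdot\xi')^2+(|\xi'|^2-\kappa^2)(e\cdot\nu)^2\big].
\end{equation}

\begin{defn}\label{chain}
A chain is a finite, half-infinite or doubly infinite sequence of points $x_i\in\Gamma$ with $x_i\ne x_{i+1}$, in which each segment $[x_i,x_{i+1}]$ is labelled S or P. The vector $\zeta_i$ of this segment has the direction of $x_{i+1}-x_i$, and has length $1$ for S and $\kappa$ for P. The chain is invisible if it has the following properties.

$(a)$ Every P-segment is horizontal.

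$(b)$ At each inner vertex $x_i$, we have $\zeta_{i-1}\cdot\nu>0>\zeta_i\cdot\nu$, and $\zeta_{i-1},\zeta_i$ have the same tangential part $\xi'\ne0$. If both segments are S, then $Z(\nu,\xi')=0$.

$(c)$ At each end vertex, the vector $\zeta$ of the adjacent segment satisfies one of the following conditions:
\begin{itemize}
\item[$(c_1)$] $\zeta$ is parallel to $\nu$;
\item[$(c_2)$] $\zeta\cdot\nu=\II(\zeta,\zeta)=0$;
\item[$(c_3)$] the segment is S, $e\cdot\zeta=e\cdot\nu=0$ and $|\zeta\cdot\nu|=\sqrt{1-\kappa^2}$;
\item[$(c_4)$] the segment is P and $\zeta\cdot\nu=0$.
\end{itemize}

$(d)$ The chain contains at least one of the following: a vertex between two S-segments; an end of type $(c_3)$; a vertex between an S-segment and a P-segment whose vectors $\xi$ and $\eta$ satisfy $(e\cdot\xi)(\xi\cdot\eta)=0$.
\end{defn}

\begin{thm}\label{generic}
A generic domain has the following properties.

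$(G_1)$ Along any geodesic of $\Gamma$, neither the normal curvature nor the geodesic torsion vanishes to infinite order at a point.

$(G_2)$ Every double normal meets $\Gamma$ only at its ends, and is not horizontal. If $M=2$, its direction is not in $\mathrm{Im}(D)$.

$(G_3)$ There is no invisible chain.

$(G_4)$ No Dirichlet eigenfunction of $L$ satisfies $e\cdot u\equiv0$.
\end{thm}

For $(G_1)$--$(G_3)$ we use multijet transversality, as Petkov and Stoyanov did for periodic reflecting rays (\cite{PS}). A jet of a surface consists of a point, a tangent plane, and finitely many higher derivatives of the graph over this plane.

\begin{lemma}\label{jet}
Let $W$ be a semi-algebraic set of $k$-tuples of jets of surfaces, of codimension greater than $2k$. For generic $\Omega$, no $k$ distinct points of $\Gamma$ have their jets in $W$.
\end{lemma}
\begin{proof}
The map from jets of immersions to jets of surfaces is a submersion. By the multijet transversality theorem (\cite[Chapter II, Theorem 4.13]{GG}), a residual set of embeddings of $\pa\Omega_0$ have their $k$-fold jet transversal to the preimage of each stratum of $W$. The source has dimension $2k$, so these preimages are avoided. Finally, the restriction $\Psi\mapsto\Psi|_{\pa\Omega_0}$ is continuous and open, so it pulls back residual sets to residual sets.
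\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
\emph{Property $(G_1)$.} Write $\Gamma$ as the graph of $\varphi(y_1,y_2)$ over a tangent plane, and consider the geodesic in the direction $y_1$. At the origin, the $j$-th derivatives of its normal curvature and geodesic torsion are $\pm\pa_1^{j+2}\varphi$ and $\pm\pa_1^{j+1}\pa_2\varphi$, plus polynomials in derivatives of lower order. For either function, vanishing for $j=0,\dots,3$ has codimension $4$. Letting the direction vary, we get codimension at least $3>2$.

\emph{Property $(G_2)$.} The two ends of a double normal determine their tangent planes, which gives codimension $4$. Requiring the direction to lie in a given plane raises this to $5>4$. A third point of $\Gamma$ on the segment is a point of tangency, which gives codimension $4+2+1>6$.

\emph{Property $(G_3)$.} We start with two observations. First, at an inner vertex,
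\begin{equation}\label{normal}
\nu(x_i)=(\zeta_{i-1}-\zeta_i)/|\zeta_{i-1}-\zeta_i| ,
\end{equation}
so the tangent plane is determined by the positions of the vertices.

Secondly, let $\xi$ be a non-vertical unit vector. Then $\nu\mapsto Z(\nu,\xi-(\xi\cdot\nu)\nu)$ is a polynomial which does not vanish identically on the unit sphere. This is clear for the first two factors in \eqref{Z}, and the third is positive when $\nu\cdot\xi=0\ne\nu\cdot e$. Hence, at a vertex between two S-segments, a non-vertical $\zeta_{i-1}$ confines $\zeta_i$ to a semi-algebraic set of dimension at most $1$.

In the counts below we fix the combinatorial type of finitely many segments: their labels, which of them are vertical, which vertices coincide, and which alternatives hold in $(c)$ and $(d)$. There are countably many types, and Lemma \ref{jet} is applied to each.

\emph{Case 1: the chain has at least $13$ distinct vertices.} Take a finite piece $x_0,\dots,x_N$ with exactly $k=13$ distinct points, and list these in order of first appearance. Consider a first appearance $x_{i+1}$ with $i\ge1$. We call it \emph{constrained} in each of the following situations:
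\begin{itemize}
\item the segment $[x_i,x_{i+1}]$ is P or is vertical;
\item $x_i$ occurs among $x_1,\dots,x_{i-1}$;
\item both segments at $x_i$ are S, and $\zeta_{i-1}$ is not vertical.
\end{itemize}
In each situation, the earlier points confine $x_{i+1}$ to a set of dimension at most $2$. In the second one, this is because they determine $\nu(x_i)$ by \eqref{normal}, and then $\zeta_i$ by $(b)$.

If $x_{i+1}$ is not constrained, then $[x_{i-1},x_i]$ is P or vertical, and $x_i$ does not occur among $x_1,\dots,x_{i-1}$. So either $x_i$ is the first return to $x_0$, or it is a constrained first appearance. (Here $x_1$ is called constrained if $[x_0,x_1]$ is P or vertical.) Thus, apart from $x_0$, $x_1$ and at most one other point, every unconstrained point immediately follows a constrained one. At least $5$ points are therefore constrained.

By \eqref{normal}, the positions also determine at least $k-2$ tangent planes. The total codimension is at least $5+2(k-2)>2k$.

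\emph{Case 2: the chain has $k\le12$ distinct vertices.} Call a point \emph{loose} if it occurs only as an end of type $(c_4)$, and let $l\le2$ be the number of loose points. Suppose that all the positions are given. At a loose point, the jet satisfies one condition. At any other point it lies in a set of codimension $2$, by \eqref{normal}, $(c_1)$, $(c_2)$ or $(c_3)$, applied to one occurrence of this point. This gives codimension $2k-l$. It remains to show that the positions lie in a set of codimension at least $l+1$.

By $(d)$, the chain contains an S-segment, so the neighbour of a loose point is an inner vertex. By $(a)$, a loose point has the same height as this neighbour. Choosing one neighbour for each loose point, we get a linear subspace $V\subset\rr^{3k}$ of codimension $l$. On $V$, the non-loose points and the horizontal coordinates of the loose points are free variables. In particular, the endpoints of S-segments are free.

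Each alternative in $(d)$ defines a subset of $V$ of positive codimension. For $(c_3)$, it says that two free points have the same height. In the other two alternatives, three consecutive vertices are involved, and they are distinct because $\xi'\ne0$. For two S-segments, we use the second observation. For an S-segment $[x',x]$ and a P-segment $[x,x'']$, the polynomial
\[
\big(e\cdot(x-x')\big)\,\big((x-x')\cdot(x''-x)\big)
\]
does not vanish identically on $V$. The total codimension is thus at least $2k+1$.

\emph{Property $(G_4)$.} We deform the domain analytically to one where the property is known, a method used in \cite{HJ,PrS}.

Suppose first that $\Gamma$ contains two open planar pieces, with normals $e$ and $e'$, where $e'$ is not vertical. Let $u$ be an eigenfunction with $e\cdot u\equiv0$. It is analytic in $\Omega$, and the equation gives $e\cdot\nabla\dv u=0$. On the first piece, $\dv u=\pa_\nu(e\cdot u)=0$. Hence $\dv u$ vanishes near this piece, and so everywhere. The components of $u$ therefore solve the Helmholtz equation. On the second piece, $e'\cdot u=0$ and $\pa_\nu(e'\cdot u)=\dv u=0$, so $e'\cdot u\equiv0$ by Holmgren's theorem. Thus $u=f\,e\times e'$, and $f$ is constant in the direction $e\times e'$. Since $f|_\Gamma=0$, we get $u=0$. So $(G_4)$ holds for such a domain.

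Now let $\Omega$ be arbitrary. Choose two points of $\Gamma$ with normals $e$ and $e'$. Near each of them, $\Gamma$ is the graph of a function $\varphi(y)=O(|y|^2)$. Cutting off the displacement $-\varphi(y)$ in the normal direction at scale $\varepsilon$, we obtain $Y\in C_c^\infty(\rr^3;\rr^3)$ with $\|\nabla Y\|_\infty=O(\varepsilon)<1$, such that $I+Y$ flattens $\Gamma$ near both points. Put $\Omega^t=(I+tY)\Omega$ for $0\le t\le1$.

Transport $L$ from $\Omega^t$ to $\Omega$ by the unitary map
\[
u\mapsto\det(I+t\nabla Y)^{1/2}\,u\circ(I+tY),
\]
which preserves the condition $e\cdot u\equiv0$. We get a self-adjoint analytic family with fixed domain and compact resolvent. By Rellich's theorem (\cite[Chapter VII, Theorem 3.9]{Ka}), it has an orthonormal basis of eigenfunctions $u_j(t)$ with eigenvalues $\Lambda_j(t)$, all analytic on $[0,1]$.

Group the indices whose functions $\Lambda_j$ are identical. Each group is finite. The Gram determinant of the $e\cdot u_j(t)$ in a group is analytic, and is non-zero at $t=1$. Outside a countable set of $t$, all these determinants are non-zero and different groups have different eigenvalues. For such $t$, $(G_4)$ holds in $\Omega^t$. Letting $t\to0$, we see that $(G_4)$ holds on a dense subset of $\mathcal E$.

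Finally, by compactness, the embeddings which admit an eigenfunction with $e\cdot u\equiv0$ and eigenvalue at most $R$ form a closed set. Its complement is open and dense, and we intersect over $R\in\mathbb N$.
\end{proof}

\section{Propagation of unobserved wave packets}\label{sec4}

In this section, we assume \eqref{packet}, $(G_1)$, $(G_3)$ and
\begin{equation}\label{unobs}
\|D^Tu\|_{L^2(\omega)}\to0 .
\end{equation}
Let $K$ be the support of the restriction of $n$ to $\{|\xi'|\le1\}$. It is a compact set. We write
\[
\xi^\pm=\xi'\pm s_1\nu\quad(|\xi'|\le1),\qquad\eta^\pm=\xi'\pm s_\kappa\nu\quad(|\xi'|\le\kappa).
\]
The sign $+$ corresponds to rays arriving at $\Gamma$, and the sign $-$ to rays leaving it.

\subsection{Conditions on the polarization}

\begin{lemma}\label{alg}
We have $D^T\mathbf m=0$, and $e\cdot\xi=0$ on $\supp m_P$. At every point of $K$,
\begin{align}
&(e\cdot\xi')(\nu\cdot\tau)+(e\cdot\nu)(\xi'\cdot\tau)=0,\label{A}\\
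&e\cdot\tau=(e\cdot\xi')(\xi'\cdot\tau)+(1-|\xi'|^2)(e\cdot\nu)(\nu\cdot\tau),\label{B}\\
&\xi'\cdot\tau=-i\sqrt{|\xi'|^2-\kappa^2}\;\nu\cdot\tau\qquad\hbox{if }|\xi'|>\kappa,\label{C}\\
&(e\cdot\eta^\pm)(\eta^\pm\cdot\tau)=0\qquad\hbox{if }|\xi'|<\kappa.\label{D}
\end{align}
Moreover, $Z(\nu,\xi')=0$ on $K$.
\end{lemma}
\begin{proof}
The measure of $e\cdot u$ is $m_{e\cdot v,e\cdot v}+\kappa^{-4}(e\cdot\xi)^2m_P$. By \eqref{unobs}, both terms vanish over a neighbourhood of $\Gamma$. By \eqref{G}, both are invariant along straight lines in $\Omega$, so they vanish everywhere. This applies to any vector of $\mathrm{Im}(D)$ and proves the first assertion.

Let $z=e\cdot v$ or $z=e\cdot\nabla_hp$. Taking $w=z$ and $q=\xi\cdot\nabla d$ in \eqref{G}, we get
\begin{equation}\label{zz}
\int_{r\ge0}(|z_1|^2+r|z_0|^2)\,dn=0 .
\end{equation}
For $z=e\cdot\nabla_hp$, we have $z_1\pm s_\kappa z_0=\kappa^2(e\cdot\eta^\pm)(\eta^\pm\cdot\tau)$, which gives \eqref{D} almost everywhere. Relation \eqref{C} is \eqref{ell} for $p$. For $z=e\cdot v$, \eqref{zz} gives \eqref{B}, and gives \eqref{A} where $|\xi'|<1$.

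On $\{|\xi'|=1\}$, \eqref{symb} and \eqref{C} give
\[
\nu\cdot v_1=\nu\cdot\tau,\qquad z_0=-a\,\nu\cdot\tau,\qquad\hbox{where } a=e\cdot\xi'-i\sqrt{1-\kappa^2}\,e\cdot\nu .
\]
Since $m_{z,z}=0$, we have $m_{w,z}=0$ for every component $w$ of $v$. Apply \eqref{G} to the $j$-th component, with a function $q$ equal on $\Gamma$ to $\nu_j\,a(x,\xi-(\xi\cdot\nu)\nu)$, and sum over $j$. Here $q_1=0$, and by \eqref{zz} we obtain $\int_{|\xi'|=1}|a\,\nu\cdot\tau|^2dn=0$. So \eqref{A} holds almost everywhere on $\{|\xi'|=1\}$ too. By continuity, all four relations hold on $K$.

Suppose that $Z\ne0$ at a point of $K$. Then $\xi'\ne0$ and $|\xi'|\ne\kappa$. If $|\xi'|<\kappa$, the bracket in \eqref{Z} is $(e\cdot\eta^+)(e\cdot\eta^-)$, so \eqref{D} gives $\nu\cdot\tau=\xi'\cdot\tau=0$. If $|\xi'|>\kappa$, the same follows from \eqref{A} and \eqref{C}. Thus $\tau$ is a non-zero multiple of $\nu\times\xi'$. Then \eqref{B} gives $\det(e,\nu,\xi')=0$, a contradiction.
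\end{proof}

\subsection{Absence of gliding energy}

\begin{lemma}\label{noglide}
The measures $m_S$ and $m_P$ give no mass to $\Gamma\times\rr^3$, and
\begin{equation}\label{crit}
\xi'\cdot\tau=0\qquad n\hbox{-a.e. on }\{|\xi'|=\kappa\}.
\end{equation}
For $q\in C^1(\rr^6)$, we have
\begin{align}
\int\xi\cdot\pa_xq\,dm_S&=\int_{|\xi'|<1}\frac{q(x,\xi^+)|\xi^+\times\tau|^2-q(x,\xi^-)|\xi^-\times\tau|^2}{4s_1}\,dn,\label{TS}\\
\int\xi\cdot\pa_xq\,dm_P&=\kappa^4\int_{|\xi'|<\kappa}\frac{q(x,\eta^+)|\eta^+\cdot\tau|^2-q(x,\eta^-)|\eta^-\cdot\tau|^2}{4s_\kappa}\,dn.\label{TP}
\end{align}
\end{lemma}
\begin{proof}
Let $w$ be $p$ or a component of $v$, and let $m^\Gamma$ be the restriction of $m_{w,w}$ to $\Gamma\times\rr^3$. Fix $\psi\in C_c^\infty(\rr)$ with $\psi(0)=0$ and $\psi'(0)=1$. In \eqref{G}, take $z=w$ and $q=\varepsilon\psi(F/\varepsilon)a$, where $F$ and $a$ are smooth. Let $\varepsilon\to0$, and then shrink the support of $a$ to $\Gamma$ by a cut-off in $d$. By dominated convergence, the left side tends to
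\[
\int_{F=0}2(\xi\cdot\pa_xF)\,a\,dm^\Gamma .
\]
We make three choices of $F$.

For $F=d$, the right side is zero. Hence $m^\Gamma$ is carried by $T\Gamma$.

For $F=\xi\cdot\nabla d$, we have $q_0\to0$, while $q_1$ tends boundedly to $a1_{\{r=0\}}$. Hence
\begin{equation}\label{curv}
\int2\,\II(\xi,\xi)\,a\,dm^\Gamma=\int_{r=0}a(x,\xi')|w_1|^2dn .
\end{equation}

Finally, let $F$ and $a$ be functions on $T\Gamma$, extended near $\Gamma$ through the map $(x,\xi)\mapsto(x-d\nabla d,\ \xi-(\xi\cdot\nabla d)\nabla d)$. Then $q_1=0$ and $q_0\to0$. On $T\Gamma$ we have $\xi\cdot\pa_xF=XF$, where $X$ is the geodesic vector field. Hence $m^\Gamma(\{F=0,\ XF\ne0\})=0$. Applying this to each $X^jF$, we get
\begin{equation}\label{flat}
m^\Gamma\big(\{F=0\}\setminus\{X^jF=0\hbox{ for all }j\}\big)=0 .
\end{equation}

Consider the functions
\[
F_1=\II(\xi,\xi),\qquad F_2=e\cdot\xi,\qquad F_3=\det(e,\nu,\xi).
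\]
For $w=p$, the measure $m^\Gamma$ is carried by $\{F_2=0\}$. For a component of $v$, \eqref{curv} and the relation $Z=0$ on $K$ show that it is carried by $\{F_1F_2F_3=0\}$. By \eqref{flat}, it is enough to check that no $F_j$ is flat, that is, zero to infinite order, at a point of a unit speed geodesic.

For $F_1$ this is $(G_1)$. Let $k_1,k_2$ be the normal curvature and the geodesic torsion, with suitable signs, and let $\beta=e\cdot\nu$. The equations of the Darboux frame give
\[
F_2'=-k_1\beta,\qquad F_3'=-k_2\beta,\qquad\beta'=k_1F_2+k_2F_3,\qquad F_2^2+F_3^2+\beta^2=1 .
\]
Neither $k_1$ nor $k_2$ is flat. If one of $F_2,F_3$ were flat, then $\beta$ would be flat, and then so would the other. This contradicts the last equality. Thus $m^\Gamma=0$.

Now \eqref{curv} gives $w_1=0$ almost everywhere on $\{r=0\}$. This proves \eqref{crit}, and shows that $\{r=0\}$ does not contribute to \eqref{G} when $z=w$. For $r>0$, the integrand in \eqref{G} is
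\[
\big(q^+|w_1+s_cw_0|^2-q^-|w_1-s_cw_0|^2\big)/(2s_c).
\]
By \eqref{symb}, $v_1\pm s_1v_0=\tau-(\xi^\pm\cdot\tau)\xi^\pm$ and $p_1\pm s_\kappa p_0=\kappa^2\eta^\pm\cdot\tau$. This gives \eqref{TS} and \eqref{TP}.
\end{proof}

\subsection{Concentration on double normals}

We will use the following fact repeatedly: in an open set where $\xi\cdot\pa_xm=0$, the support of a measure $m$ is locally invariant under $(x,\xi)\mapsto(x+t\xi,\xi)$. A pair $(x,\xi)\in T\Gamma$ with $\II(\xi,\xi)<0$ is called a \emph{simple tangency}.

\begin{lemma}\label{support}
$(1)$ Let $(x,\xi',\tau)\in K$. If $|\xi'|<1$ and $\xi^\pm\times\tau\ne0$, then $(x,\xi^\pm)\in\supp m_S$. If $|\xi'|<\kappa$ and $\eta^\pm\cdot\tau\ne0$, then $(x,\eta^\pm)\in\supp m_P$.

$(2)$ Let $(x,\zeta)$ belong to $\supp m_S$ or $\supp m_P$, with $x\in\Gamma$ and $\zeta\cdot\nu\ne0$. If $\xi'$ is the tangential part of $\zeta$, then $(x,\xi',\tau)\in K$ for some $\tau$.

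$(3)$ If $(x,\xi)\in\supp m_S$ is a simple tangency, then $(x+t\xi,\xi)\in\supp m_S$ for all small $|t|$.
\end{lemma}
\begin{proof}
For (1), take $q\ge0$ supported near the given pair and positive at it. Only one term on the right of \eqref{TS} or \eqref{TP} is present, and its integral is non-zero.

If the conclusion of (2) failed, the measure would satisfy $\xi\cdot\pa_xm=0$ near $(x,\zeta)$. Its support would then leave $\overline\Omega$.

For (3), suppose that $(x+t_0\xi,\xi)\notin\supp m_S$ for a small $t_0>0$. Let $(\tilde x,\xi',\tau)\in K$, with $(\tilde x,\xi')$ close to $(x,\xi)$ and $|\xi'|<1$. The function $t\mapsto d(\tilde x+t\xi^-)$ is concave on $[0,t_0]$ and has negative initial slope, so this ray stays in $\Omega$. At time $t_0$ it is outside $\supp m_S$, hence $(\tilde x,\xi^-)\notin\supp m_S$. By (1), $\tau$ is a multiple of $\xi^-$, which contradicts \eqref{C}. So $K$ has no such point, and $\xi\cdot\pa_xm_S=0$ near $(x,\xi)$. But then the support reaches $(x+t_0\xi,\xi)$, a contradiction. For $t_0<0$, use $\xi^+$.
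\end{proof}

\begin{lemma}\label{convert}
Let $x\in\Gamma$ and $0<|\xi'|<1$. Suppose that $(x,\xi^+)\in\supp m_S$ and $(x,\xi^-)\notin\supp m_S$. Then one of the following holds:

$(1)$ $|\xi'|<\kappa$, $(x,\eta^-)\in\supp m_P$ and $(e\cdot\xi^+)(\xi^+\cdot\eta^-)=0$;

$(2)$ $|\xi'|=\kappa$ and $e\cdot\xi^+=e\cdot\nu=0$.

\noindent The same is true with the signs exchanged.
\end{lemma}
\begin{proof}
By Lemma \ref{support}, $K$ has a point over $(x,\xi')$, and $\tau$ is a multiple of $\xi^-$ at all points of $K$ over a neighbourhood of $(x,\xi')$. Such a $\tau$ satisfies neither \eqref{C} nor \eqref{crit}. Over this neighbourhood, $n$ is therefore carried by $\{|\xi'|<\kappa\}$. There $\eta^-\cdot\xi^-=|\xi'|^2+s_1s_\kappa>0$, so \eqref{D} gives $e\cdot\eta^-=0$. By continuity, $|\xi'|\le\kappa$ and $e\cdot\eta^-=0$ at the given point.

Next, \eqref{A} says that $e$ is orthogonal to $|\xi'|^2\nu-s_1\xi'$. This vector spans the orthogonal complement of $\xi^+$ in the plane of $\nu$ and $\xi'$. So the projection of $e$ on this plane is $(e\cdot\xi^+)\xi^+$, and
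\[
0=e\cdot\eta^-=(e\cdot\xi^+)(\xi^+\cdot\eta^-).
\]
If $|\xi'|<\kappa$, Lemma \ref{support}(1) gives the first alternative. If $|\xi'|=\kappa$, then $\xi^+\cdot\eta^-=\kappa^2$, so the projection of $e$ is zero. This is the second alternative. The proof with the signs exchanged is the same.
\end{proof}

\begin{thm}\label{conc}
If $x\in\Omega$ and $(x,\xi)\in\supp m_S\cup\supp m_P$, then $x$ lies on a double normal parallel to $\xi$.
\end{thm}
\begin{proof}
We first show that $K$ has no point with $0<|\xi'|<1$. Suppose that $(x_0,\xi',\tau)$ is such a point. Since $\xi^+$ and $\xi^-$ are independent, one of the pairs $(x_0,\xi^\pm)$ is in $\supp m_S$. We extend the corresponding S-ray forwards by the rules below, and backwards by the same rules with the signs exchanged.

An S-ray in $\supp m_S$ is followed up to its first point $x\in\Gamma$ which is not a simple tangency. Simple tangencies are isolated among the intersections of a line with $\Gamma$. So this point exists, and the ray stays in $\supp m_S$ by Lemma \ref{support}(3).
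\begin{itemize}
\item If the ray is normal or tangent at $x$, we stop. The end has type $(c_1)$ or $(c_2)$.
\item If it is oblique and $(x,\xi^-)\in\supp m_S$, we continue with this S-ray. Here $Z=0$ by Lemmas \ref{support}(2) and \ref{alg}.
\item Otherwise, Lemma \ref{convert} applies. In its first alternative we continue with the P-ray $(x,\eta^-)$. In the second we stop, and the end has type $(c_3)$.
\end{itemize}

A P-ray in $\supp m_P$ is horizontal. It is followed up to its first point $x\in\Gamma$.
\begin{itemize}
\item If it is normal or tangent at $x$, we stop. The end has type $(c_1)$ or $(c_4)$.
\item If it is oblique and $(x,\xi^-)\in\supp m_S$, we continue with this S-ray.
\item Otherwise, Lemma \ref{support} gives a point $(x,\xi',\tau)\in K$ with $\tau$ parallel to $\xi^-$. Since $\eta^-\cdot\xi^->0$, we have $(x,\eta^-)\in\supp m_P$, and we continue with this P-ray.
\end{itemize}

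The resulting chain satisfies $(a)$, $(b)$ and $(c)$ of Definition \ref{chain}. The rule applied at $x_0$, an oblique endpoint of an S-segment, gives $(d)$. This contradicts $(G_3)$.

Consequently, only $\xi'=0$ contributes to \eqref{TS} and \eqref{TP}. Both measures then satisfy $\xi\cdot\pa_xm=0$ outside the closed set $\{x\in\Gamma,\ \xi\times\nu=0\}$. The line through a point of the support stays in the support, hence in $\overline\Omega$, until it reaches this set. Since $\Omega$ is bounded, it does so in both directions.
\end{proof}

\section{Exact controllability and non-exact controllability}

\subsection{Sufficiency of the rank condition}

\begin{thm}\label{suff}
Assume that $\Omega$ satisfies $(G_1)$--$(G_4)$ and \eqref{rank}. Then system \eqref{sys} is exactly controllable.
\end{thm}
\begin{proof}
Otherwise, Lemma \ref{equiv} gives unit vectors $u_j\in\mathcal W(k_j,1/j)$ with $D^Tu_j\to0$ in $L^2(\omega)$. If $(k_j)$ has a bounded subsequence, we obtain an eigenfunction with $e\cdot u=0$ in $\omega$. By analyticity, this contradicts $(G_4)$. So $h=1/k_j\to0$, and Section \ref{sec4} applies.

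By Lemma \ref{noglide} and Theorem \ref{conc}, $m_S$ and $m_P$ are carried by double normals. Those carrying $m_P$ are horizontal, so $m_P=0$ by $(G_2)$. By \eqref{mass} and Lemma \ref{alg}, the range of the density of $\mathbf m$ is orthogonal to $\xi$ and to $\mathrm{Im}(D)$. Condition \eqref{rank} then gives $\mathbf m=0$. This contradicts \eqref{mass}.
\end{proof}

\subsection{Necessity of the rank condition}

The next result requires no genericity. Its proof uses beams in the sense of Ralston \cite{Ra}. Normally reflected shear beams were used in \cite{LZ} to disprove uniform decay in thermoelasticity.

\begin{thm}\label{nec}
Assume that $\Omega$ has a double normal which meets $\Gamma$ only at its ends, and whose direction $\theta$ satisfies $\rank(D,\theta)<3$. Then system \eqref{sys} is not exactly controllable in any time, even for $\omega=\Omega$.
\end{thm}
\begin{proof}
Fix $T>0$ and a unit vector $b\in\Ker(D^T)\cap\theta^\perp$. Choose coordinates $x=(y,x_3)$ in which the segment is $\{0\}\times[0,\ell]$ and $\theta=(0,0,1)$. Put
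\[
\sigma_j=j\ell+x_3\quad(j\hbox{ even}),\qquad\sigma_j=(j+1)\ell-x_3\quad(j\hbox{ odd}).
\]
At one end of the segment, $\sigma_j=\sigma_{j+1}=(j+1)\ell$. On $\Gamma$ near this end,
\[
\sigma_j-(j+1)\ell=(j+1)\ell-\sigma_{j+1}=Q_j(y)+O(|y|^3),
\]
where $Q_j$ is a real quadratic form. Let $A_j(\sigma,Y)$ be the solutions of $2i\pa_\sigma A_j=\Delta_YA_j$ given by
\[
A_0(0,Y)=\exp(-|Y|^2),\qquad A_{j+1}=\exp(-2iQ_j(Y))A_j\quad\hbox{at }\sigma=(j+1)\ell .
\]
They are Schwartz functions of $Y\in\rr^2$.

Take $0\ne\chi\in C_c^\infty(-\ell,0)$. Let $\rho$ be a cut-off equal to $1$ near the segment and supported in a sufficiently small neighbourhood of it. Define
\[
w_j=\rho\,h^{-1/2}\exp\big(i(t-\sigma_j)/h\big)\chi(t-\sigma_j)A_j(\sigma_j,y/\sqrt h),\qquad V=h\sum_{j\ge0}\curl(w_j\,b\times\theta).
\]
The sum is finite for $0\le t\le T$. The equation for $A_j$ shows that $w_j''-\Delta w_j$ is bounded in $L^2(\Omega)$. Since $\dv V=0$, we get $\|V''+LV\|_{H^{-1}}\le Ch$. Moreover,
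\[
V=-ib\sum_j(-1)^jw_j+R,\qquad\|R\|_{L^2(\Omega)}+\|R\|_{L^2(\Gamma)}\le Ch^{1/2}.
\]
By the choice of $A_{j+1}$, the difference $w_j-w_{j+1}$ has $L^2(\Gamma)$ norm at most $Ch^{1/2}$ near their common end. The function $w_0$ vanishes on $\Gamma$ near the origin for $t\ge0$. Thus, on $[0,T]$,
\[
\|V\|_{L^2(\Gamma)}+\|D^TV\|_{L^2(\Omega)}\le Ch^{1/2},\qquad\|V(0)\|_{L^2(\Omega)}\ge1/C .
\]

Let $\Phi$ solve \eqref{sys} with $H=0$ and the same initial data as $V$. The estimate for solutions by transposition (\cite[Chapter IV]{Lions}, \cite{BeL}) gives
\[
\sup_{[0,T]}\|\Phi-V\|_{L^2}\le C\big(\|V''+LV\|_{L^1(0,T;H^{-1})}+\|V\|_{L^2((0,T)\times\Gamma)}\big)\le C'h^{1/2}.
\]
Letting $h\to0$, we see that \eqref{obs} fails.
\end{proof}

\section{Determination of the minimal number of controls}

\begin{thm}\label{main}
Let $\gamma>0$ and $D$ be given. For generic $\Omega$, and for every neighbourhood $\omega$ of the boundary, system \eqref{sys} is exactly controllable if and only if \eqref{rank} holds. In particular, for generic $\Omega$:

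$(1)$ if $M=2$, the system is exactly controllable;

$(2)$ if $M=1$, it is exactly controllable if and only if $\Omega$ has no double normal.

\noindent The same statements hold for the exponential stability of $U''+LU+1_\omega DD^TU'=0$ with $U|_\Gamma=0$.
\end{thm}
\begin{proof}
Take $\Omega$ as in Theorem \ref{generic}. Theorem \ref{suff} gives sufficiency. Theorem \ref{nec} and $(G_2)$ give necessity. If $M=2$, \eqref{rank} follows from $(G_2)$. If $M=1$, then $\rank(D,\theta)\le2$ for every $\theta$. The last assertion follows from Lemma \ref{equiv}.
\end{proof}

\begin{rem}
Genericity cannot be dropped in $(1)$. A ball has a double normal in every direction, so it needs three controls by Theorem \ref{nec}. The number two is also optimal in general. A longest chord of a convex domain is a double normal, so one control is never enough in a convex domain.
\end{rem}

It remains to show that the favourable case in $(2)$ occurs. Plane domains without double normals go back to Bos \cite{Bo}. We include a construction for completeness.

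\begin{thm}\label{one}
There is a non-empty $C^\infty$-open set of solid tori without double normals. For every $\gamma>0$ and every direction $e$, a generic body in this set is exactly controllable by one scalar force of direction $e$.
\end{thm}
\begin{proof}
Take three mutually externally tangent discs with centres $a_i$ and distinct radii $r_i$. The common tangent at the contact point of discs $j$ and $k$ is their radical axis. It does not contain the third centre $a_i$, because $(r_i+r_j)^2-r_j^2\ne(r_i+r_k)^2-r_k^2$.

Enlarge the radii slightly, and let $G$ be the curvilinear triangle enclosed by the three discs. Its angles are small and positive, and its tangent cone at a corner does not contain the opposite centre. Round each corner by an arc of diameter $O(\varepsilon)$ whose normals lie between those at its endpoints. This gives a smooth domain $G_\varepsilon$.

Suppose that $G_\varepsilon$ has a double normal for a sequence $\varepsilon\to0$. The outward normals at its ends are opposite. Since the angles of $G$ are positive, the ends cannot converge to the same point. We therefore obtain a limit segment of positive length in $\overline G$, and there are three cases.
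\begin{itemize}
\item If it joins two corners, it is a chord of one of the discs, so it is not contained in $\overline G$.
\item If it joins two open sides, it lies between two centres. It is then covered by two overlapping open discs, which is again impossible.
\item If it joins an open side to a corner, it lies on an outward radial ray of that side. The corner is then the opposite one, and its tangent cone contains the centre of that side. This has been excluded.
\end{itemize}
So $G_\varepsilon$ has no double normal for small $\varepsilon$.

Rotate $G_\varepsilon$ about a line of its plane which does not meet its closure. Every normal of the resulting solid torus lies in a meridian plane. A double normal of the torus would thus be a double normal of a meridian section, and there is none.

Finally, along a convergent sequence of embeddings the lengths of double normals are bounded below, and a limit of double normals is a double normal. So having no double normal is an open condition. The last assertion follows from Theorem \ref{main}.
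\end{proof}

\begin{rem}
The proof of Theorem \ref{suff} is by contradiction and gives no value for the control time. The assumption that $\omega$ surrounds the whole boundary is used in Lemma \ref{alg}. Smaller control regions and traction boundary conditions are not treated here.
\end{rem}

\end{document}
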